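\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}

\title{Angle Sums and Tilings of the Sphere by Small Congruent Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruziewicz asked in the Scottish Book whether the sphere can be divided into congruent pieces of arbitrarily small diameter. We prove that the answer is no for topological discs whose ratio $\diam^2/\area$ stays bounded. No regularity of the boundary is assumed. More generally, the number of tiles is bounded in terms of the largest number of tiles that one tile meets. The same holds for tilings of a circular disc. The proof extends the linear Diophantine analysis of vertices to tiles which need not have angles.
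\end{abstract}

\section{Introduction}

We consider tilings of the sphere by congruent topological discs. In Problem 60 of the Scottish Book \cite{sb}, Ruziewicz asked whether the sphere can be divided into finitely many congruent closed connected regions of arbitrarily small diameter. He proposed three classes of boundaries: polygons, curves of finite length, and sets of measure zero.

If the pieces are only required to have equal area, then for every $f$ there is a division into $f$ pieces of diameter $O(1/\sqrt f)$ \cite{rsz}. This order is optimal, and it means that the ratio $\diam^2/\area$ of the pieces stays bounded. We call such pieces {\em fat}. In contrast, the familiar tilings by many congruent pieces, such as lunes and earth map tilings, have long thin tiles crowded around two poles.

Earlier information on the problem comes from classifications. Edge-to-edge tilings by congruent triangles were classified by Sommerville \cite{so} and by Ueno and Agaoka \cite{ua}. For quadrilaterals see Cheung, Luk and Yan \cite{cly} and Cheung and Luk \cite{cl}, and for pentagons see \cite{cly2} and its references. Dawson \cite{da} treated isosceles triangles without the edge-to-edge condition. Jin, Lu, Wang, Wu and Yan \cite{jl} treated side-to-side tilings by curvilinear triangles. In all these works the tile has a few sides and a few angles. For the circular disc, Haddley and Worsley \cite{hw} constructed infinite families of tilings, and Kurusa, L\'angi and V\'igh \cite{klv} dealt with arbitrary topological discs when there are at most three tiles.

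The purpose of this paper is to settle Ruziewicz's problem for fat topological discs, with all three classes of boundaries at once. The tile may be a non-convex polygon with any number of sides, or it may be bounded by any Jordan curve.

\begin{theorem*}
For every $D$ there is a number $F(D)$ with the following property. If the sphere is tiled by congruent topological discs, and every tile meets at most $D$ other tiles, then there are at most $F(D)$ tiles.

Consequently, for every $C$ there is $\varepsilon(C)>0$ such that no topological disc $T$ with $(\diam T)^2\le C\area T$ and $\diam T<\varepsilon(C)$ tiles the unit sphere.

Both statements also hold for tilings of the unit disc in the plane.
\end{theorem*}

Thus congruent tiles cannot attain the diameter $O(1/\sqrt f)$. We do not settle the unrestricted problem, in which the tiles may become thinner and thinner as they shrink, or need not be discs.

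The key is the linear Diophantine analysis of vertices in \cite{cl}. There the vertices of a tiling are integer vectors, every angle is counted $f$ times, and the angle sums become a rank condition on an integer matrix. To use this idea for a general tile, we need two new facts.
\begin{enumerate}
\item If every tile has at most $n$ edges, then the corners at the vertices have boundedly many shapes. The bound depends on $n$ and not on the tile.
\item Counts of boundary arcs can take the place of counts of angles. They satisfy the same rank condition, and their span has a basis of bounded integer vectors.
\end{enumerate}

The closest earlier result to the first fact is Kenyon's rigidity theorem \cite{ke}, which traces infinite local variety in tilings by a fixed set of tiles to sliding along lines and circles. Here a bound uniform in the tile is essential. We also borrow several devices from other subjects. The periodicity lemmas are versions for arcs of the theorem of Fine and Wilf \cite{fw}. The set $\Gamma$ in Section \ref{SecCorner} is an analogue of a string attractor \cite{kp}. The signed counts of arcs imitate the counting functions of Brooks \cite{br}, and Lemma \ref{BoundedLem} resembles Grigorchuk's reduction to words without self-overlap \cite{gr}. Proposition \ref{RankProp} uses mass transport, as in \cite{blps}. Apart from standard plane topology, everything needed is proved below.

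Section \ref{SecBasic} sets up the tools and outlines the strategy. Sections \ref{SecCorner} and \ref{SecSystem} prove the two facts. Section \ref{SecSize} deduces the theorem.

\section{Basic Tools}\label{SecBasic}

\subsection{Concepts and Notations}

\subsubsection*{Tiling}

We work on the unit sphere or in the Euclidean plane. A {\em motion} is an orientation preserving isometry. Two motions which agree at three points are equal. An {\em arc} is a homeomorphic image of $[0,1]$. It is {\em round} if it lies on a circle or a straight line.

Let $T$ be a closed topological disc. A {\em tiling} consists of $f\ge3$ tiles with disjoint interiors, whose union is the sphere or the closed unit disc. For each tile $A$ there is an isometry $g_A$ with $A=g_A(T)$, and we fix one. The {\em regions} are the tiles and, in the case of the disc, also the closed exterior of the disc together with $\infty$. So the regions always form a division of a sphere into closed topological discs. The boundary of each region, and of $T$, is oriented with the region on its left.

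A {\em vertex} is a point lying in at least three regions, and its {\em degree} is the number of these regions. The vertices cut the boundary of each region into {\em edges}. Note that an edge of a polygonal tile may contain many sides.

\begin{lem}\label{MapLem}
There are finitely many vertices. Every edge is an arc shared by two regions. The two edges of a region at a vertex are shared with different regions. Moreover,
\begin{align}\label{Euler}
\sum_v(\deg v-2)=
\begin{cases}
2f-4 &\text{for the sphere},\\
2f-2 &\text{for the disc}.
\end{cases}
\end{align}
If every tile meets at most $D$ other tiles, then every tile has at most $D(D+1)$ edges, and every vertex has degree at most $D+2$.
\end{lem}

\begin{proof}
Three regions have at most two common points. Otherwise we could join an interior point of each to three common points and embed $K_{3,3}$ in the sphere. So there are finitely many vertices, and a tile meeting at most $D+1$ other regions contains at most $2\binom{D+1}{2}$ of them. The bound on the degree is clear.

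A point of $\partial A$ which is not a vertex has a neighbourhood meeting exactly two regions. Hence each component of $\partial A$ minus the vertices lies on the boundary of a single other region $B$. If $\partial A$ had fewer than two vertices, then $\partial A=\partial B$ and there would be only two regions. So we obtain a cell decomposition of a sphere. Since the boundaries are simple curves, the faces around a vertex are distinct. Euler's formula gives \eqref{Euler}.
\end{proof}

\subsubsection*{Occurrence}

Let $u$ be an oriented arc. An {\em occurrence} of $u$ in a region $A$ (or in $T$) is an isometry $g$ with $g(u)\subset\partial A$. Its {\em kind} is a pair of signs. The first records whether $g(u)$ runs in the direction of $\partial A$, and the second whether $g$ is a motion. The {\em sign} of the occurrence is their product. So the sign is $+$ when the left side of $u$ is carried to the side of $A$.

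\subsubsection*{Corner}

A {\em corner} is a pair $(A,v)$, where $v$ is a vertex on the region $A$. It is {\em round} if $v$ is an interior point of a round arc of $\partial A$. An occurrence $g$ of $u$ in $A$ {\em covers} the corner if $v$ is an interior point of the arc $g(u)$.

Two corners $(A,v)$, $(A',v')$ have the same {\em shape} if some arc of $\partial A$ with $v$ in its interior has an occurrence of sign $+$ in $A'$ which carries $v$ to $v'$. This is an equivalence relation. For polygons, the shape is just the value of the angle. The {\em type} of a vertex is the multiset of the shapes of its corners.

\subsection{Technique}

\subsubsection*{Length}

Since $\partial T$ may not be rectifiable, we need a substitute for length.

\begin{lem}
There are a totally ordered real vector space $\Lambda$ and a function $\ell$ from arcs to positive elements of $\Lambda$, which is invariant under isometries and additive when an arc is cut in two.
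\end{lem}

\begin{proof}
Let $m_j(u)$ be the largest number of non-overlapping subarcs of $u$ of diameter at least $1/j$. It is finite by uniform continuity, and tends to infinity with $j$. If $u$ is cut into $u'$ and $u''$, then
\[
0\le m_j(u)-m_j(u')-m_j(u'')\le1.
\]
Fix a non-principal ultrafilter. Let $\Lambda$ be the space of real sequences, modulo those which are bounded on a member of the ultrafilter, with the order given by the ultrafilter. Let $\ell(u)$ be the class of $(m_j(u))_j$.
\end{proof}

From now on, length means $\ell$. We do not assume that $\Lambda$ is Archimedean, or that all intermediate lengths are attained.

We lift arcs and occurrences to the universal cover of $\partial T$, which is an oriented line. Its compact intervals have lengths by additivity. The point at signed length $p$ from $t$ is unique if it exists, and is denoted by $t+p$.

\subsubsection*{Periodicity}

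A motion $h$ {\em shifts} an interval $J$ by $p$ if it maps the projection of $J$ into $\partial T$, and $t\mapsto t+p$ is a continuous lift of this map. Two motions which shift a non-degenerate interval by the same amount are equal. Two occurrences of an arc of the same kind differ by a motion which shifts one image onto the other.

A motion $h$ is a {\em period} of $J=[a,b]$ with {\em step} $p$, where $0<p<\ell(J)$, if it shifts $[a,b-p]$ onto $[a+p,b]$. We use three simple facts.
\begin{itemize}
\item $h$ is also a period of every subinterval of length greater than $p$.
\item The orbit $\{t+jp:j\in\mathbb Z\}\cap J$ of a point $t\in J$ is finite. Otherwise it would converge to a fixed point of the shift.
\item If $J$ contains a round arc of length greater than $p$, then all of $J$ projects into the same circle or line. Indeed, $h$ preserves this circle or line, and every orbit meets the arc.
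\end{itemize}

\begin{lem}\label{FiniteLem}
An arc which is not round has finitely many occurrences in $T$.
\end{lem}

\begin{proof}
Suppose $u$ has infinitely many occurrences. They form a compact set, so there are distinct occurrences $g_j\ne g$ converging to an occurrence $g$. For large $j$, the map $h_j=g_jg^{-1}$ is a motion which shifts $g(u)$ by a non-zero amount. These shifts converge uniformly to the identity. So the $h_j$-orbit of a point cuts $g(u)$ into finitely many arcs, whose largest diameter tends to $0$. Each orbit lies on a circle or a line. In the limit, any four points of $g(u)$ lie on a circle or a line. Hence $u$ is round.
\end{proof}

\begin{lem}[Extension Lemma]
Suppose $J$ has a period $h$ with step $p$, and a motion $k$ shifts $J$ by $q$, where $p+|q|<\ell(J)$. Then $h$ is a period of $J\cup(J+q)$ with step $p$.
\end{lem}

\begin{proof}
Let $J=[a,b]$. By symmetry we may assume $q>0$. Both $hk$ and $kh$ shift the non-degenerate interval $[a,b-p-q]$ by $p+q$. So $hk=kh$. Then $h=khk^{-1}$ shifts $[a+q,b+q-p]$ by $p$. This interval and $[a,b-p]$ overlap, and their union is $[a,b+q-p]$.
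\end{proof}

\begin{lem}[Progression Lemma]
Let $u$ be an arc which is not round. Consider all its occurrences of one kind whose images contain a given point in their interiors. Listed in order of position, they are $g,hg,h^2g,\dots,h^mg$, where $h$ shifts each image onto the next by the same amount.
\end{lem}

\begin{proof}
The list is finite by Lemma \ref{FiniteLem}. Let $J-p$, $J$, $J+q$ be three consecutive images. Let $h$ shift the first onto the second, and $k$ the second onto the third. Since they have a common interior point, $p+q<\ell(J)$. Both $h$ and $k$ are periods of $J$.

If $p<q$, then the Extension Lemma shows that $h$ shifts all of $J$ by $p$. This gives an occurrence of the same kind strictly between $J$ and $J+q$, a contradiction. The case $p>q$ is symmetric. So $p=q$, and then $h=k$.
\end{proof}

We call the common amount the {\em step} of the list. These lemmas apply equally to the boundary of any tile.

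\subsection{Strategy}

First consider an edge-to-edge tiling of the sphere by congruent polygons with angles $\alpha_i$, as in \cite{cl}. We use vectors indexed by the vertex types in the tiling. Let $\mathbf x$ give the number of vertices of each type, let $\mathbf c_i$ give the multiplicity of the $i$-th angle, and let $\mathbf d$ give the degree minus $2$. Counting angles, summing the angles at each vertex, and applying \eqref{Euler}, we get
\[
\mathbf c_i\cdot\mathbf x=f,\qquad
\mathbf d=\sum_i\left(1-\tfrac{\alpha_i}{\pi}\right)\mathbf c_i,\qquad
\mathbf d\cdot\mathbf x=2f-4.
\]
Whether or not the angles are rational, the second equation says that adjoining $\mathbf d$ to the $\mathbf c_i$ does not increase the rank. So $q\mathbf d$ is an integer combination of the $\mathbf c_i$ for some non-zero minor $q$, and $f$ divides $4q$.

We follow the same plan for a general tile. Section \ref{SecCorner} bounds the rank. Section \ref{SecSystem} constructs the vectors that replace $\mathbf c_i$.

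\section{Shapes of Corners}\label{SecCorner}

In this section every tile has at most $n$ edges. The degrees of the vertices are not restricted.

\begin{prop}\label{ShapeProp}
There is a number $k(n)$, depending only on $n$, such that the corners of the tiles have at most $k(n)$ shapes.
\end{prop}

For a tile $A$, let $P_A\subset\partial T$ be the image under $g_A^{-1}$ of the set of vertices on $A$. Then $|P_A|\le n$. We shall locate these points by subdividing $\partial T$ repeatedly.

A {\em scheme} consists of the following data.
\begin{enumerate}
\item Finitely many {\em division points}, which cut $\partial T$ into arcs called {\em blocks}.
\item A partition of the blocks into {\em families}. Each family has a {\em model} block, with a chosen isometry from the model onto each block of the family.
\item A finite set $\Gamma\subset\partial T$ with the following property.
\begin{quote}
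$(*)$ Every arc of $\partial T$ containing a division point has an occurrence in $T$ which carries one of the division points on the arc into $\Gamma$.
\end{quote}
\end{enumerate}
The {\em size} of the scheme is $|\Gamma|$ plus the number of families. The number of blocks may be much larger.

A family of round blocks has {\em weight} $0$. The weight of any other family is the largest number of points of one set $P_A$ in the interior of one of its blocks. So all weights are at most $n$.

Suppose some family has positive weight. Among such families, choose one with the longest blocks, and call it {\em active}. Let $e$ be its model, and put
\[
\lambda=\frac{\ell(e)}{n+1},\qquad K=1600(n+1)^2|\Gamma|.
\]
Consider any block of the active family and any tile $A$ such that $P_A$ meets the interior of the block. Then $P_A$ cuts the block into at most $n+1$ pieces. Choose a piece of length at least $\lambda$, and an endpoint of it in the interior of the block. Carry both back to the model. We get an arc $u\subset e$ and an endpoint $x$ of $u$ in the interior of $e$. The finitely many points $x$ chosen in this way are called {\em critical}.

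A {\em progression} in $e$ is an orbit of a period of a non-round subarc of $e$. We call this subarc its {\em support}.

\begin{lem}\label{CriticalLem}
The critical points are contained in the union of at most $2K$ points, $K+n+1$ round subarcs of $e$, and $K$ progressions.
\end{lem}

\begin{proof}
If $u$ is round, then $x$ lies in a maximal round subarc of $e$ of length at least $\lambda$. Such subarcs do not overlap, so there are at most $n+1$ of them. From now on we assume that $u$ is not round.

\medskip\noindent{\em Step 1. There is an occurrence $g$ of $u$ in $T$ such that $g(x)$ is within length $\ell(e)$ of a point of $\Gamma$, and $g$ does not map any extension of $u$ beyond $x$ into $\partial T$.}

The chosen piece corresponds to a part of an edge of $A$. As it is not round, the region $B$ across this edge is a tile. The isometry $g_B^{-1}g_A$ maps the piece onto an arc $u'\subset\partial T$, and the chosen endpoint to a point $y\in P_B$. By Lemma \ref{MapLem}, it does not map any extension beyond that endpoint into $\partial T$.

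Suppose $u'$ contains a division point. Extend $u'$ slightly beyond $y$ without adding division points, and apply $(*)$ to the extended arc.

Suppose $u'$ contains no division point. Then it lies in the interior of a block. This block is not round and has $y\in P_B$ in its interior. So its family has positive weight, and its length is at most $\ell(e)$. Apply $(*)$ to this block.

In both cases we get an isometry which maps $u'$ and a neighbourhood of $y$ in $\partial T$ into $\partial T$, and takes $y$ to within length $\ell(e)$ of $\Gamma$. Composing the isometries gives $g$.

\medskip\noindent{\em Step 2. Division into classes.}

Fix a lift of each point of $\Gamma$. For each triple $(x,u,g)$, choose $\gamma\in\Gamma$ and lift $g$ so that $|g(x)-\gamma|\le\ell(e)$. Record the following:
\begin{itemize}
\item the side of $x$ on which $u$ lies, the kind of $g$, and the point $\gamma$;
\item the position of $x$ in $e$, as one of $10(n+1)$ ranges of width $\lambda/10$;
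\item the value of $g(x)-\gamma$, as one of $20(n+1)$ ranges of width $\lambda/10$.
\end{itemize}
This divides the triples into at most $K$ classes. It suffices to show that, with at most two exceptions, the points $x$ of one class lie in one round arc or one progression.

Fix a class with at least two distinct points $x$. By symmetry, assume that each $u$ lies to the right of its $x$. The intersection $w$ of the arcs $u$ has length at least $\frac9{10}\lambda$. Let $b$ be its right endpoint. Any two of the images $g(w)$ differ by a shift of size at most $\frac15\lambda$. In particular, all these images have a common interior point.

Distinct points $x,x'$ have distinct isometries $g,g'$, because $g$ and $g'$ do not extend beyond $x$ and $x'$. Therefore
\begin{align}\label{TwoPoints}
[\max(x,x'),b]\ \text{ has the period }(g^{-1}g')^{\pm1},\text{ with step at most }\tfrac15\lambda.
\end{align}

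\medskip\noindent{\em Step 3. The arc $w$ is round.}

Let $[a,b]$ be the longest round arc in $e$ with right endpoint $b$. If two distinct points $x,x'$ were to the left of $a$, then the arc in \eqref{TwoPoints} would be round, a contradiction. So all points but at most one lie in $[a,b]$.

\medskip\noindent{\em Step 4. The arc $w$ is not round.}

By the Progression Lemma, all $g$ in the class have the form $h^jg_0$, where the step $p$ is at most $\frac15\lambda$. Replacing $h$ by its inverse if necessary, $h_0=g_0^{-1}hg_0$ is a period of $w$ with step $p$. We have $gh_0=hg$ for all $g$ in the class. Let $[a,b]$ be the longest arc in $e$ with right endpoint $b$ which has this period and step. It exists by continuity.

Suppose two distinct points $x,x'$ are to the left of $a$. Let $q$ be the step in \eqref{TwoPoints}. Choose $t$ with $\max(x,x')\le t<a\le t+q$. The interval $[t+q,b]$ has period $h_0$, is shifted by $-q$ by a motion, and has length at least $\frac7{10}\lambda>p+q$. By the Extension Lemma, $h_0$ is a period of $[t,b]$. This contradicts the choice of $a$. So, with at most two exceptions, the points satisfy $x>a$.

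Let $(x,u,g)$ and $(x',u'',g')$ be triples with $x,x'>a$. We claim that $g(x)=g'(x')$. Otherwise, after exchanging the triples, we may assume that $g(x)$ lies in the interior of $g'[x',b]$, within length $\lambda/10$ of the endpoint $g'(x')$. Then $g(x+p)$ lies in the interior of $g'[x'+p,b]$, and $h^{-1}$ maps the latter arc into $\partial T$. So for $t$ slightly to the left of $x$, we have
\[
g(t)=h^{-1}gh_0(t)=h^{-1}g(t+p)\in\partial T.
\]
This contradicts Step 1, and proves the claim.

The lifts of $g$ and $g'$ differ by an integer multiple of $p$. By the claim, so do $x$ and $x'$. Hence the points $x>a$ lie in one progression with support $[a,b]$.
\end{proof}

\begin{lem}\label{RefineLem}
There is an increasing function $\varphi$, depending only on $n$, with the following property. If a scheme of size $s$ has an active family, then there is a scheme of size at most $\varphi(s)$ in which this family is replaced by families of smaller weight, and the other families are unchanged.
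\end{lem}

\begin{proof}
We subdivide the model $e$ in three stages. First, cut it at the single points in Lemma \ref{CriticalLem}, and at the endpoints of the round arcs and the supports.

Second, whenever the interior of a piece contains between one and four points of one of the progressions, cut the piece at these points. The interiors of the resulting pieces miss that progression. So this stage multiplies the number of pieces by at most $5^K$.

Third, consider a piece $I=[a,b]$ whose interior still meets some progressions. It lies in their supports. Each of their periods is a period of $I$ with step less than $\ell(I)/4$. Let $p$ be the largest of these steps. The arc $[a,b-p]$ is not round, because the support is not round. This arc and its shifts by all these steps have a common interior point. By the Progression Lemma, $I$ has a period $h_I$ whose step $p_I$ divides all these steps. So the points of the progressions in the interior of $I$ lie in at most $K$ orbits of $h_I$. Cut $I$ at all points of these orbits. The resulting arcs belong to at most $K+2$ congruence classes.

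Transfer this subdivision to every block of the active family. The congruence classes give the new families. Add to $\Gamma$ the endpoints of all pieces of $e$ after the second stage. For each piece $I=[a,b]$ cut in the third stage, also add the division points in $[a,a+2p_I]$. The new size is bounded in terms of $n$ and $s$.

We check $(*)$. It still holds for arcs containing an old division point. Any other arc containing a new division point lies inside a block of the active family, and we carry it to $e$. If it then contains an endpoint of a piece from the second stage, we are done. Otherwise it lies inside a piece $I=[a,b]$ cut in the third stage. A power of $h_I$ moves its left endpoint into $[a,a+p_I]$. This takes its first division point into $[a,a+2p_I]$, and so into $\Gamma$.

Finally, every critical point is now a division point or lies inside a round block. So whenever $P_A$ meets the interior of an old active block, at least one of these points of $P_A$ is not interior to any new non-round block. Hence all the new weights are smaller than the old weight.
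\end{proof}

\begin{proof}[Proof of Proposition \ref{ShapeProp}]
Start with two division points, both in $\Gamma$, and two families. Apply Lemma \ref{RefineLem} as long as some weight is positive.

Let $r_j$ be the number of families of weight $j$. The vector $(r_n,\dots,r_1)$ decreases lexicographically at each step. After $i$ steps its entries are at most $\varphi^i(4)$, where $\varphi^i$ is the $i$-th iterate. The finite sequences of vectors with these two properties form a finitely branching tree, which depends only on $n$. It has no infinite branch, since the lexicographic order is a well-order. By K\"onig's lemma the tree is finite. So the process ends with a scheme whose size is at most some $s(n)$, and whose weights are all $0$.

Now every point of every $P_A$ is a division point or an interior point of a round block. By $(*)$, a small arc around a division point is congruent to an arc around a point of $\Gamma$, with the two points corresponding. All interior points of the blocks of one round family have congruent neighbourhoods in the same sense. The tile may lie on either side of such an arc. So there are at most $k(n)=2s(n)$ shapes.
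\end{proof}

\section{Angle Sum System}\label{SecSystem}

In this section the corners of the tiles have at most $k$ shapes, and every vertex has degree at most $\Delta$. Vectors are indexed by the vertex types in the tiling. As before, $\mathbf x$ gives the number of vertices of each type, and $\mathbf d$ gives the degree minus $2$.

Since there are finitely many corners, we may choose $r_0>0$ with two properties. For any two corners of the same shape, one isometry of sign $+$ matches their vertices and all boundary arcs of diameter at most $r_0$ through these vertices. At a round corner, all such arcs are round.

A {\em test arc} is an oriented arc of diameter at most $r_0$ which is not round. For a test arc $u$ and a corner, take the sum of the signs of all occurrences of $u$ covering the corner. This sum is finite by Lemma \ref{FiniteLem}. It vanishes at round corners, and depends only on the shape of the corner. Adding over the corners at a vertex, we obtain an integer vector $\mathbf c(u)$.

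Let $L$ be the group generated by all $\mathbf c(u)$. Each $\mathbf c(u)$ is the image, under a fixed linear map, of a vector indexed by the shapes of the corners of tiles. So $L$ has rank at most $k$.

\begin{lem}\label{CountLem}
For every $\mathbf c\in L$, the number $f$ divides $\mathbf c\cdot\mathbf x$.
\end{lem}

\begin{proof}
Add the signs of all occurrences of a test arc $u$ in all tiles. The tiles are congruent, so the total is a multiple of $f$.

If an occurrence $g$ in $A$ covers no corner, then $g(u)$ lies in one edge. As $u$ is not round, the region $B$ across this edge is a tile. Then $g$ is also an occurrence in $B$, with the opposite sign. These terms cancel in pairs.

We may require in the choice of $r_0$ that it is less than the distance between any two vertices, and we do so. Then each remaining occurrence covers exactly one corner. So the total is $\mathbf c(u)\cdot\mathbf x$.
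\end{proof}

The entries of $\mathbf c(u)$ can be large when $u$ is periodic. The next lemma removes this difficulty.

\begin{lem}\label{BoundedLem}
The group $L$ is generated by vectors whose entries have absolute value at most $20\Delta$.
\end{lem}

\begin{proof}
If $\mathbf c(u)\ne0$, then up to congruence we may take $u=[a,b]$ in $\partial T$. For a given corner and kind, let $N(u)$ be the number of occurrences of that kind covering that corner. There are four kinds. So if always $N(u)\le5$, then the entries of $\mathbf c(u)$ are at most $20\Delta$ in absolute value.

Suppose $N(u)\ge6$ for some corner and kind. By the Progression Lemma, $u$ has a period $h$ whose step $p<\ell(u)/5$ is the step of that list. No period of $u$ has a smaller step. Otherwise the Extension Lemma would give an occurrence between two consecutive members of the list.

The arc $u'=[a,b-p]$ has length greater than $4p$ and is again a test arc. We claim that, for every corner and kind,
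\begin{align}\label{Jump}
|N(u)-N(u')|\le2.
\end{align}

An occurrence $g$ of $u$ covering $(A,v)$ also covers it as an occurrence of $u'$, unless $g^{-1}(v)\in[b-p,b)$. Two such exceptions of the same kind would give a period of $u$ with step less than $p$. So $N(u')\ge N(u)-1$.

For the other inequality we may assume $N(u')\ge3$. Then the list for $u'$ has step $q<\ell(u')/2$. The arc $u'$ has periods with steps $p$ and $q$, and $p+q<\ell(u')$. If $q>p$, then the Extension Lemma gives an occurrence between two consecutive members of this list. If $q<p$, then it gives a period of $u=u'\cup h(u')$ with step $q$. Both are impossible, so $q=p$. Hence $gh$ is in the list for every member $g$ but one. Each such $g$ is an occurrence of $u$ covering the corner. So $N(u)\ge N(u')-1$, and \eqref{Jump} follows.

Thus the entries of $\mathbf c(u)-\mathbf c(u')\in L$ are at most $8\Delta$ in absolute value. If again some $N(u')\ge6$, we repeat the argument for $u'$. We have just seen that the step is still $p$. Since orbits are finite, the process stops. This writes $\mathbf c(u)$ as a sum of vectors of the required size in $L$.
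\end{proof}

It remains to find a replacement for the angle sum at a vertex. A corner may have no angle, so we measure it on a small circle and average over the position of the circle.

\begin{prop}\label{RankProp}
The vector $\mathbf d$ lies in the real span of $L$.
\end{prop}

\begin{proof}
Let $\mathbf y$ be a real vector orthogonal to $L$. We need to show $\mathbf y\cdot\mathbf d=0$. Give a vertex of type $t$, and each corner $c$ at it, the coefficient $\omega_c=y_t/x_t$. Then for every test arc $u$,
\begin{align}\label{Orthogonal}
\sum_c\ \sum_{g\text{ covers }c}\omega_c\operatorname{sign}(g)=\mathbf y\cdot\mathbf c(u)=0,
\end{align}
where $g$ runs over the occurrences of $u$.

Choose $r\le r_0/2$ so small that every edge has a point at distance greater than $2r$ from both its ends. Let $B(z)$ be the open round disc of radius $r$ centred at $z$. For a corner $c=(A,v)$ and $z\in B(v)$, follow $\partial A$ from $v$ in both directions until it first meets $\partial B(z)$. This gives an oriented arc $u(c,z)$ crossing $B(z)$. Let $\theta(c,z)\in(0,2\pi)$ be the angle subtended at $z$ by the part of $\partial B(z)$ on its left. Put
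\[
\psi(c,z)=1-\frac{\theta(c,z)}{\pi}.
\]

The initial parts of the edges at $v$ cut $B(z)$ into $\deg v$ sectors, one for each corner. So the angles $\theta(c,z)$ at $v$ add up to $2\pi$, and
\[
\sum_{c\text{ at }v}\psi(c,z)=\deg v-2.
\]
Let $\bar\psi(c)$ be the average of $\psi(c,z)$ over $z\in B(v)$ with respect to area. The first exit parameters are semicontinuous in $z$, so all functions and sets used here are measurable. We obtain
\begin{align}\label{Average}
\mathbf y\cdot\mathbf d=\sum_c\omega_c\bar\psi(c).
\end{align}

We claim that the non-round corners contribute $0$ to \eqref{Average}. For such a corner $c$, the arc $u(c,z)$ is a test arc. Let $O(c,z)$ be the set of pairs $(c',g)$ such that $g$ is an occurrence of $u(c,z)$ covering the corner $c'$. It is finite and contains $(c,\mathrm{id})$. Every corner $c'$ appearing in it is non-round.

If $(c',g)\in O(c,z)$, then $g(u(c,z))$ crosses $B(gz)$ and passes through the vertex of $c'$. So it equals $u(c',gz)$. Therefore
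\begin{gather}
(c,g^{-1})\in O(c',gz),\qquad |O(c',gz)|=|O(c,z)|,\notag\\
\psi(c,z)=\operatorname{sign}(g^{-1})\,\psi(c',gz).\label{Symmetry}
\end{gather}
The last equality holds because reversing the arc and reflecting the picture each replace $\theta$ by $2\pi-\theta$.

Only countably many isometries $g$ appear as $z$ varies. Indeed, fix a sequence of boundary arcs around the vertex of $c$ which shrink to it. None of them is round, and each $g$ is an occurrence of one of them. So Lemma \ref{FiniteLem} applies.

Let $Z(c,c',g)$ be the set of $z$ with $(c',g)\in O(c,z)$. Then $g$ maps $Z(c,c',g)$ onto $Z(c',c,g^{-1})$ and preserves area. Summing over non-round corners, and substituting $z'=gz$ with the help of \eqref{Symmetry}, we get
\begin{align*}
\sum_c\omega_c\int\psi(c,z)\,dz
&=\sum_{c,c',g}\int_{Z(c,c',g)}\frac{\omega_c\,\psi(c,z)}{|O(c,z)|}\,dz\\
&=\sum_{c'}\int\frac{\psi(c',z')}{|O(c',z')|}
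\sum_{(c,g')\in O(c',z')}\omega_c\operatorname{sign}(g')\,dz'.
\end{align*}
The sums converge absolutely because $|\psi|\le1$. The innermost sum vanishes by \eqref{Orthogonal} for $u=u(c',z')$. All the discs $B(v)$ have the same area, so the claim follows.

Finally, let $r\to0$ with the tiling fixed. After rescaling by $1/r$, the boundary at a round corner converges to a straight line in the plane. For a line the average of $\psi$ is $0$, by reflection in the line. So $\bar\psi(c)\to0$ for every round corner. The left side of \eqref{Average} does not depend on $r$, and therefore it is $0$.
\end{proof}

\section{Number and Size of the Tiles}\label{SecSize}

We now combine the results. The first theorem keeps the number of edges and the degree apart.

\begin{theorem}\label{BoundThm}
Suppose the sphere or a circular disc is tiled by $f\ge3$ congruent topological discs. Suppose every tile has at most $n$ edges and every vertex has degree at most $\Delta$. Then
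\[
f\le4\,k!\,(20\Delta)^k,
\]
where $k=k(n)$ is the number in Proposition \ref{ShapeProp}.
\end{theorem}

\begin{proof}
By Proposition \ref{ShapeProp}, the rank $\rho$ of $L$ is at most $k$. By Proposition \ref{RankProp}, the non-zero vector $\mathbf d$ lies in the real span of $L$, so $\rho\ge1$. By Lemma \ref{BoundedLem}, this span has a basis $\mathbf c_1,\dots,\mathbf c_\rho\in L$ with entries of absolute value at most $20\Delta$.

Let $q$ be a non-zero $\rho\times\rho$ minor of this basis. Then $|q|\le k!\,(20\Delta)^k$. By Cramer's rule, $q\mathbf d$ is an integer combination of the $\mathbf c_i$. So $f$ divides $q\,\mathbf d\cdot\mathbf x$ by Lemma \ref{CountLem}. By \eqref{Euler}, $\mathbf d\cdot\mathbf x$ is $2f-4$ or $2f-2$. In both cases $f$ divides $4q$.
\end{proof}

The dependence on $\Delta$ cannot be removed, since the tiling by $f$ lunes has $n=2$ and $\Delta=f$. The value of $k(n)$ given by the proof is enormous, and we have not tried to reduce it.

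The last theorem contains the theorem in the introduction.

\begin{theorem}
There is a non-decreasing function $F$ such that the following hold for every tiling of the unit sphere or the unit disc by $f$ congruent copies of a topological disc $T$.
\begin{enumerate}
\item If every tile meets at most $D$ other tiles, then $f\le F(D)$.
\item If $(\diam T)^2\le C\area T$, then $f\le F(4\pi C)$ and $\diam T\ge F(4\pi C)^{-1/2}$.
\end{enumerate}
In particular, $\sqrt f\,\diam T\to\infty$ along any sequence of such tilings with $f\to\infty$.
\end{theorem}

\begin{proof}
The first part follows from Lemma \ref{MapLem} and Theorem \ref{BoundThm}.

Let $\delta=\diam T$. All tiles meeting a given tile lie within distance $2\delta$ of any one of its points. So their total area is at most $4\pi\delta^2$, and their number is at most $4\pi C$. The first part gives $f\le F(4\pi C)$. Every tile has area at most $\pi\delta^2$, and the total area is at least $\pi$. Hence $f\delta^2\ge1$, which gives the lower bound on $\delta$.

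Finally, $\area T$ is $4\pi/f$ or $\pi/f$. So a bound on $\sqrt f\,\delta$ gives a bound on $C$, and therefore on $f$.
\end{proof}

\end{document}
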